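\documentclass[a4paper,USenglish]{lipics-v2021}
\nolinenumbers
\title{Power-free Morphisms and Synchronization}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Power-free Morphisms and Synchronization}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A morphism is $k$-power-free if it maps $k$-power-free words to $k$-power-free words. We prove that, for every $k\ge3$, a $k$-power-free morphism is $(k+1)$-power-free. This was known for $k\ge5$ and for uniform morphisms, and it is false for $k=2$. Our result settles the remaining cases, $k=3$ and $k=4$, over all alphabets. It follows from a synchronization theorem: in any image under a non-erasing $k$-power-free morphism, a factor with period $P$ and length at least $(k+1)P$ contains two codeword boundaries at distance $P$. The same theorem shows that every non-erasing cube-free morphism preserves primitivity, which removes an exception left by Ker\"anen.
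\end{abstract}

\section{Introduction}

Morphisms are the main tool for constructing long words that avoid repetitions. A word is \emph{$k$-power-free} if it has no non-empty factor of the form $z^k$, and a morphism is $k$-power-free if it preserves this property. These morphisms were studied by Bean, Ehrenfeucht, and McNulty~\cite{BEM}. Crochemore characterized the square-free ones~\cite{Cro}. Ker\"anen~\cite{Ker86,Ker87} and Leconte~\cite{Lec} examined the associated codes, and Richomme and Wlazinski determined when finite test-sets exist~\cite{RW02,RW07}.

A basic question is whether these classes are nested: is every $k$-power-free morphism $(k+1)$-power-free? The definition does not imply it, because the second property concerns a larger set of words. Indeed, some square-free morphisms are not cube-free~\cite{BEM}. Wlazinski gave a positive answer for uniform morphisms, first for $k\ge4$~\cite{Wla16} and then for $k=3$~\cite{Wla17}, and for arbitrary morphisms when $k\ge5$~\cite{Wla5}. He recently proved that overlap-free morphisms are $k$-power-free for all $k\ge3$~\cite{Wla26b}. To our knowledge, the cases $k=3$ and $k=4$ have remained open. A related question is whether $k$-power-free morphisms map primitive words to primitive words. Ker\"anen proved this apart from one situation that can arise when $k=3$~\cite{Ker87}; see~\cite{Wla26a} for a recent study of primitivity-preserving morphisms.

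Primitivity-preserving morphisms also appear in the work of Fici, Romana, Sciortino, and Urbina~\cite{FRSU} on the number of runs of the Burrows--Wheeler transform. Their key idea is to control a morphism by locating codeword boundaries inside its images. For binary morphisms, they show that synchronization can fail only along a few periodic words, and they treat those periodic regions separately.

In this paper, we apply this point of view to power-free morphisms. We prove that, if $\mu$ is non-erasing and $k$-power-free with $k\ge3$, then every $(k+1)$-power $z^{k+1}$ in an image under $\mu$ contains two codeword boundaries at distance $|z|$. This answers both questions positively for every $k\ge3$. The proof does not depend on the earlier special cases.

The proof starts from an unsynchronized $(k+1)$-power and shortens it, aiming at a $k$-power whose preimage is $k$-power-free. Deleting matching pieces from all the periods is the reduction technique of~\cite{RW07,Wla16}. For non-uniform morphisms, it is obstructed by powers of the preimage whose images protrude from the repetition. We remove these obstructions by giving up a part of the repetition. Our main contribution is to show that the total loss never exceeds the one spare period. For $k=3$, we also have to control letters $a$ such that $\mu(aaa)$ contains a cube of period smaller than $|\mu(a)|$.

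Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:comb} establishes properties of periodic factors and of powers in morphic images. Section~\ref{sec:red} describes the reduction, Section~\ref{sec:main} proves the main results, and Section~\ref{sec:end} lists some open problems. Two lemmas on words are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\paragraph*{Basics}
Positions in a word are consecutive integers. We identify an interval $I=[i,j)$ of positions with the factor that occurs there, and write $|I|=j-i$. An interval of a word $W$ has \emph{period} $T$ if $W[m]=W[m+T]$ whenever both positions belong to it. A \emph{$k$-power of period $T$} is a word $z^k$ with $|z|=T>0$. It is \emph{minimal} if none of its proper factors is a $k$-power. A non-empty word is \emph{primitive} if it is not a power of a shorter word.

\begin{lemma}[\cite{FW}]\label{le:fw}
A word with periods $A,B$ and length at least $A+B$ has period $\gcd(A,B)$. In particular, if $B<A$, its factors of length $A$ are not primitive.
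\end{lemma}

\paragraph*{Power-free morphisms}
We fix an integer $k\ge3$ and a $k$-power-free morphism $\mu:\Sigma^*\to\Gamma^*$. If $\mu$ erased a letter $a$ but not a letter $b$, the image of $b^{k-1}ab$ would be a $k$-power. So $\mu$ erases all letters or none, and we assume from now on that it is non-erasing.

\begin{lemma}[\cite{Ker86,Lec}]\label{le:ps}
Let $a,b,a'$ be letters.
\begin{enumerate}
\item If $a\ne b$, then $\mu(a)$ is neither a prefix nor a suffix of $\mu(b)$. Hence $\mu$ is injective.
\item If $\mu(b)=ps$, $\mu(a)$ ends with $s$, and $\mu(a')$ begins with $p$, then $b\in\{a,a'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise one of $a^{k-1}b$, $ba^{k-1}$, $ab^{k-1}a'$ is $k$-power-free and its image is not.
\end{proof}

\paragraph*{Cuts and covers}
Let $x\in\Sigma^*$. A \emph{cut} of $\mu(x)$ is a number $|\mu(x_1)|$ with $x_1$ a prefix of $x$. A cut $m$ \emph{lies in} $[i,j)$ if $i\le m\le j$. An interval of $\mu(x)$ is \emph{$T$-synchronized} if two cuts at distance $T$ lie in it. Its \emph{cover} is the factor of $x$ formed by the letters whose images meet it. The \emph{weight} of a power $v^e$ occurring in $x$ is $|\mu(v)|$.

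\section{Combinatorial properties of powers in morphic images}\label{sec:comb}

\subsection{Periodic factors}

We first sharpen Lemma~\ref{le:fw} in the absence of short cubes.

\begin{lemma}\label{le:overlap}
Let $I$ have period $A$, length at least $2A$, and no cube of period at most $A/2$. Let $I'\subseteq I$ have period $B<A$. Then $|I'|<A+B$. If $I'$ is a prefix or a suffix of $I$, or if $B\ge2A/3$, then also $|I'|<2A-B$.
\end{lemma}
\begin{proof}
If $|I'|\ge A+B$, then $I$ has a period at most $A/2$ by Lemma~\ref{le:fw}, which is impossible. For the second claim we may assume $B>A/2$. Put $g=A-B$ and suppose, after shortening $I'$, that $I'=[0,2A-B)$. Under each of the hypotheses, $I$ extends $I'$ by at least $g$ positions on one side, say the right. For $0\le j<2g$, the letters at $j+B$ and $j+A$ both equal the letter at $j$. Thus $[B,B+3g)$ is a cube of period $g<A/2$, a contradiction.
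\end{proof}

In particular, if a cube-free square of period $V$ begins with a square of period $U<V$, then $V>3U/2$. The next statement is a cube-free variant of the three squares lemma of Crochemore and Rytter~\cite{CR}.

\begin{lemma}\label{le:three}
If a cube-free square of period $A$ begins with squares of periods $U$ and $V$, where $U<V<A$, then $A>11U/4$.
\end{lemma}

We also need to know how two repetitions can be arranged inside a periodic word.

\begin{lemma}\label{le:two}
Let $W$ be a bi-infinite word of period $P$. Let $0\le\beta\le B\le A<P$, $0\le\alpha<A$, and $0\le\sigma<\alpha+\beta$. Suppose that $W$ has period $A$ on $[0,2A+\alpha)$ and period $B$ on $[\sigma-2B-\beta,\sigma)$, the latter condition being void if $B=0$. Suppose also that
\begin{enumerate}
\item[(i)] $W$ has no cube of period at most $A$, or
\item[(ii)] $B<A$, $P>2A$, and $W$ has no cube of period at most $A/2$.
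\end{enumerate}
Then $P-\sigma>\frac47(A+B)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{ap:words}.

\subsection{Synchronized powers}

\begin{lemma}\label{le:cuts}
Let $[i,j)$ be a $T$-synchronized interval of $\mu(x)$ with period $T$. For $i\le m\le j-T$, the number $m$ is a cut if and only if $m+T$ is a cut.
\end{lemma}
\begin{proof}
Let $m_0$ and $m_0+T$ be cuts lying in the interval, and let $m\ge m_0$ be a cut. The factor $[m_0,m)$ is an image under $\mu$, and it occurs again at $m_0+T$. By Lemma~\ref{le:ps}(1) it is factorized there in the same way, so $m+T$ is a cut. The converse and the case $m<m_0$ are analogous.
\end{proof}

\begin{lemma}\label{le:sync}
Let $e\ge3$, and let $I$ be a $T$-synchronized interval of $\mu(x)$ with period $T$ and length at least $eT$. Then the cover of $I$ contains an $e$-power of weight $T$.
\end{lemma}
\begin{proof}
Let $[i,i+eT)\subseteq I$. By Lemma~\ref{le:cuts}, there is a cut in every period. If $i$ is a cut, the cover of $[i,i+eT)$ is the required power. Otherwise $i+T$ splits the image of a letter $b$ as $ps$, and the cover has the form $a(wb)^{e-1}wa'$, where $\mu(a)$ ends with $s$ and $\mu(a')$ begins with $p$. By Lemma~\ref{le:ps}(2), it contains $(bw)^e$ or $(wb)^e$.
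\end{proof}

If $v^k$ is minimal, then $\mu(v)^{k-1}$ is $k$-power-free, and hence $\mu(v)$ is primitive.

\begin{lemma}\label{le:cover}
Let $I$ be an occurrence of $z^k$ in $\mu(x)$, with $z$ primitive. The cover of $I$ contains a minimal $k$-power $v^k$, say of weight $A$, whose image extends beyond $I$ by less than $A$ on each side. If $A=|z|$, then $I$ is $|z|$-synchronized. If $A>|z|$, then $k=3$, $v$ is a letter, and the cover is $vvv$.
\end{lemma}
\begin{proof}
The power exists because $\mu$ is $k$-power-free. Only the images of its first and last letters can leave $I$, and the cuts after the first two copies of $v$ lie in $I$. This proves the claims up to the case $A>|z|$.

In that case, the image shares fewer than $A+|z|<2A$ positions with $I$, by Lemma~\ref{le:fw}. So it leaves $I$ on both sides, and by more than $A$ positions in total. Hence $v^k$ is the whole cover and $v$ is a letter. Now $(k-2)A<k|z|<A+|z|$ gives $(k-2)(k-1)<k$, that is, $k=3$.
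\end{proof}

\subsection{Special letters}

When $k=3$, we call a letter $a$ \emph{special} if $\mu(a)^3$ contains a cube of period smaller than $|\mu(a)|$. When $k\ge4$, no letter is called special. The letter in the last case of Lemma~\ref{le:cover} is special.

\begin{lemma}\label{le:shape}
Suppose that $Z^2$ is cube-free and that $Z^3$ contains a cube of period $Q<|Z|$. Then $Q$ is determined by $Z$. The cube is an occurrence $sZp=(swp)^3$ around the middle copy of $Z$, where
\[
Z=wps\,wps\,w,\qquad s,p\ne\varepsilon,\qquad |s|+|p|<|w|<Q.
\]
The word $Z'=wpsw$ is a prefix and a suffix of $Z$, and its length $T=|Z|-Q$ satisfies $3Q/2<T<2Q$.
\end{lemma}
\begin{proof}
The cube does not occur in $Z^2$, so it has the form $sZp$ with $s,p\ne\varepsilon$. As $Z$ is primitive, Lemma~\ref{le:fw} gives $2Q<|Z|<3Q$. The decomposition follows, with $|w|=|Z|-2Q$. Since $s$ and $sw$ are suffixes of $Z$, and $p$ and $wp$ are prefixes, the factor $swwp$ of $Z^2$ has period $|w|$. Hence $|s|+|p|<|w|$. Finally, two different values of $Q$ would give $Z$ a period of at most $|Z|/4$, by Lemma~\ref{le:fw}.
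\end{proof}

For a special letter $a$ we use this notation with $Z=\mu(a)$, writing $Q_a$ and $T_a$ when needed.

\begin{example}\label{ex:special}
Let $\Sigma=\{a\}$ and $\mu(a)=1201012010120$. The word $\mu(aa)$ is cube-free, so $\mu$ is cube-free. The word $\mu(aaa)$ contains $(01201)^3$, and this occurrence is not $5$-synchronized. Here $s=0$, $w=120$, $p=1$, $Q_a=5$, and $T_a=8$.
\end{example}

The short cube of a special letter need not be synchronized, but a slightly larger factor always is, with respect to the long period.

\begin{lemma}\label{le:special}
If $a$ is special, every occurrence of $Z'ZZ'$ in a word $\mu(x)$ is $|Z|$-synchronized.
\end{lemma}
\begin{proof}
We first prove the following claim by induction on $|Z|$, for any word $Z$ whose square is cube-free.

\emph{Let $gZh$ occur in $\mu(x)$, where $g$ is a suffix and $h$ is a prefix of $Z$. Suppose that this occurrence contains the image of a cube $v^3$ of $x$ of weight $Q<|Z|$, and that $|g|,|h|\ge|Z|-Q$. Then it is $|Z|$-synchronized.}

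By Lemma~\ref{le:shape}, $\mu(v)=swp$. Write $x=x_1v^3x_2$ and $x'=x_1vx_2$. Then $\mu(x')$ contains $gwh$, and hence an occurrence of $w^3$ centered at the displayed $w$. It suffices to show that this occurrence is $|w|$-synchronized. Indeed, Lemma~\ref{le:cuts} then gives a cut at offset $|w|$ inside $\mu(v)$. In $\mu(x)$, the corresponding cut in the third copy of $\mu(v)$ is at distance $2Q+|w|=|Z|$ from the start of the first copy.

The words $gw$, $wh$, and $ww$ are factors of $Z^2$, so they are cube-free and $w$ is primitive. Apply Lemma~\ref{le:cover} to $w^3$, obtaining a cube of weight $A$. If $A=|w|$, we are done.

If $A<|w|$, the image of this cube lies in $gwh$, because $|g|,|h|>2|w|$. It must contain the displayed $w$ and a letter on each side. By Lemma~\ref{le:fw} it does not contain $ww$, so it lies in $w^3$. The induction hypothesis applies, with $w$ in the roles of $g$, $Z$, and $h$.

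If $A>|w|$, the cover of $w^3$ is $bbb$ for a letter $b$. Both ends of $\mu(v)$ are strictly inside $w^3$, so $v=b$ and $x_1$ ends with $b$. As $|g|>Q+|s|$, the word $gZh$ then contains $\mu(b)^4$. This factor has periods $Q$ and $|Z|<3Q$, contrary to the primitivity of $Z$. The claim is proved.

Now let $Z=\mu(a)$, and apply Lemma~\ref{le:cover} to the cube $sZp$ inside $Z'ZZ'$. If the resulting weight is at most $Q$, the image lies in $Z'ZZ'$, since $T-|s|$ and $T-|p|$ exceed $Q$. The weight then equals $Q$ by Lemma~\ref{le:shape}, and the claim applies. Otherwise the cover is $bbb$, with $b$ special and $Q_b=Q$. By Lemma~\ref{le:shape}, $\mu(b)^3$ extends more than $2Q$ beyond $sZp$ on each side, so it contains $Z'ZZ'$. Since $|\mu(b)|<3Q<2T$, Lemma~\ref{le:fw} gives $|\mu(b)|=|Z|$. The two ends of the middle $\mu(b)$ are the required cuts.
\end{proof}

\section{Reduction of unsynchronized repetitions}\label{sec:red}

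\begin{definition}
A \emph{configuration} consists of a word $x$, an integer $P>0$, and an interval $Y=[\ell,r)$ of $\mu(x)$ that has cover $x$, period $P$, and length at least $kP$, and is not $P$-synchronized. Its \emph{deficit} is
\[
J=(k+1)P-|Y|.
\]
We denote by $W$ the bi-infinite word of period $P$ that agrees with $\mu(x)$ on $Y$. The configuration is \emph{primitive} if the factors of $W$ of length $P$ are primitive.
\end{definition}

Our aim is to prove that the deficit is always positive. A \emph{left trap} is a minimal $k$-power that is a prefix of $x$, provided that $\ell$ is not a cut. \emph{Right traps} are defined symmetrically.

\begin{lemma}\label{le:traps}
Consider a primitive configuration.
\begin{enumerate}
\item If $x$ is a minimal $k$-power, then $k=3$, $x=aaa$ for a letter $a$, neither $\ell$ nor $r$ is a cut, and $|\mu(a)|>|Y|-P$.
\item Otherwise, every minimal $k$-power in $x$ is a trap or has as its image a $k$-power of $W$ of period smaller than $P$. Moreover, consider a left trap of weight $A$, and let $\alpha$ be the number of positions of $Y$ in the image of its first letter. Then $0<\alpha<A$, the interval $[\ell,\ell+(k-1)A+\alpha)\subseteq Y$ has period $A$, and $P>(k-2)A+\alpha$.
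\end{enumerate}
\end{lemma}
\begin{proof}
A minimal $k$-power in $x$ has weight $A\ne P$, since $Y$ is not $P$-synchronized. By Lemma~\ref{le:fw}, its image shares fewer than $A+P$ positions with $Y$. This gives (2). In (1), it gives $A>|Y|-P\ge2P$, so $x=aaa$ by Lemma~\ref{le:cover}. If $\ell$ or $r$ were a cut, we would have $|Y|>2A>A+P$.
\end{proof}

We next define the reduction. For this purpose we drop the requirement $|Y|\ge kP$, and assume $J\ge0$. Let $\rho$ be an interval on which $W$ has a period $Q<P$, with $2Q\le|\rho|<P+Q$. Its translates by multiples of $P$ are its \emph{copies}. A copy is \emph{synchronized} if its intersection with $Y$ is $Q$-synchronized.

The \emph{left copy} is the last copy starting at or before $\ell$, say at $\ell-d_L$. The \emph{right copy} is the first copy ending at or after $r$, say at $r+d_R$. If there are $n$ \emph{middle copies} between them, then
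\begin{equation}\label{eq:len}
|Y|=(n+1)P+|\rho|-d_L-d_R,\qquad 0\le d_L,d_R<P.
\end{equation}
We assume that $n\ge1$, which is automatic when $|Y|\ge3P$, and that the middle copies are synchronized.

To \emph{contract} a synchronized copy is to delete from $x$ the letters between two of its cuts at distance $Q$. The \emph{reduction} contracts all middle copies, one at a time. The left copy is left alone if $d_L\ge Q$. Otherwise it is either contracted, if it is synchronized, or \emph{trimmed}, which means that $\ell$ is increased by $Q-d_L$. The right copy is treated symmetrically. Let $Y'$ be the resulting interval and $x'$ its cover, and put $P'=P-Q$ and $J'=(k+1)P'-|Y'|$.

Let $m_L\in\{0,Q-d_L,Q\}$ be the number of positions removed from $Y$ in the left copy. The \emph{left gain} is $g_L=Q-m_L$ if $d_L<2Q$, and $g_L=0$ otherwise. Define $m_R$ and $g_R$ in the same way.

\begin{lemma}\label{le:red}
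Let $W'$ be obtained from $W$ by shortening every copy by $Q$ letters.
\begin{enumerate}
\item $Y'$ is a factor of $W'$, which has period $P'$. If a copy $[\rho_0,\rho_1)$ is shortened to $[\rho_0,\rho_1-Q)$, then
\begin{equation}\label{eq:agree}
W'=W\quad\text{on}\quad[\rho_0-P+Q,\ \rho_1-Q).
\end{equation}
If this copy is contracted, the cuts of $Y'$ in this range, endpoints included, also agree with those of $Y$. The mirror statements hold too.
\item If $|Y'|\ge2P'$, then $Y'$ is not $P'$-synchronized.
\item $J'\le J$. If $|\rho|\ge3Q$, then $J'<0$ or $J'\le J-g_L-g_R$.
\item If $|\rho|\ge3Q$ and $|Y|\ge kP$, then $|Y'|\ge kP'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Removing $Q$ consecutive letters from $[\rho_0,\rho_1)$ leaves the word unchanged before $\rho_1-Q$. From $\rho_0$ on, the new word is the old one shifted by $Q$. For a contraction, the same is true of the cuts, by Lemma~\ref{le:cuts}. Since $Q<P$, the other copies remain intact. This proves~\eqref{eq:agree}. The rules for the two ends ensure that $Y'$ retains at most a suffix of the shortened left copy and a prefix of the shortened right copy.

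(2) Let $m$ and $m+Q$ be the cuts used to contract a middle copy. If $Y'$ is $P'$-synchronized, then $m+P'$ or $m-P'$ is a cut lying in $Y'$, by Lemma~\ref{le:cuts}. By (1), either $m,m+P$ or $m-P',m+Q$ are then cuts lying in $Y$. Both pairs are at distance $P$, a contradiction.

(3) We have $J'=J-(k+1-n)Q+m_L+m_R$. Both claims follow if $n\le k-1$. If $n\ge k+1$, then \eqref{eq:len} and $J\ge0$ force $n=k+1$ and $d_L,d_R>|\rho|$, so $J'=J$ and there are no gains.

If $n=k$, then $J=d_L+d_R-|\rho|\ge0$. At most one of $m_L,m_R$ is therefore non-zero, and $J'\le J$. The second claim follows if at most one of $d_L,d_R$ is below $2Q$. If both are and $|\rho|\ge3Q$, then both exceed $Q$ and $J<Q$, so $J'=J-Q<0$.

(4) Each copy removes at most $Q$ positions from $Y$. If at most $k$ copies remove any, the claim is immediate. Otherwise $Y'$ spans $k+1$ consecutive shortened copies, except for fewer than $Q$ positions at each end. Then $|Y'|\ge kP'+|\rho|-3Q$.
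\end{proof}

\section{Synchronization of \texorpdfstring{$(k+1)$}{(k+1)}-powers}\label{sec:main}

Suppose, towards a contradiction, that some configuration has $J\le0$, and let $P_0$ be the least period of such a configuration. Every configuration with $P\le P_0$ is primitive. Indeed, otherwise $Y$ has a period $g\le P/2$ dividing $P$. It is not $g$-synchronized, by Lemma~\ref{le:cuts}, and $|Y|\ge2kg\ge(k+1)g$, contrary to the choice of $P_0$.

Consider a configuration with $P\le P_0$ in which $x$ is not a minimal $k$-power. Its \emph{level} $\lambda$ is the least number that is the weight of a trap, or is smaller than $P$ and is the period of a $k$-power of $W$. Since $\mu(x)$ contains a $k$-power, so does $x$. By Lemma~\ref{le:traps}, the level exists, and every minimal $k$-power in $x$ has weight at least $\lambda$.

We will shorten the configuration while charging its deficit to its two ends. Put $\kappa=4/7$ if $k=3$, and $\kappa=1/2$ if $k\ge4$.

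\begin{definition}\label{def:account}
A \emph{left account} consists of an \emph{amount} $L\ge0$ and integers $U,t\ge0$ with the following properties.
\begin{enumerate}
\item $L\le\kappa U+t$ and $t\le\lambda$. Either $U=t=0$, or $t<U$ and $W$ has period $U$ on $[\ell-t,\ell+(k-1)U)$.
\item At least one of the following holds:
\begin{enumerate}
\item[(a)] $U\le\lambda$ and $L\le\kappa U$.
\item[(b)] $U\le\lambda$ and $\ell$ is a cut.
\item[(c)] For some $V$ with $U<V\le\lambda$, the interval $Y$ begins with the $(k-1)$-th power of a primitive word of length $V$, and no left trap has weight $V$.
\item[(d)] $x$ begins with $aab$, where $a$ is special and $b\ne a$. We have $L<U=T_a$ and $Q_a\le\lambda$, and $Y$ begins with $sZ'Z$, whose final $Z$ is the image of the second $a$. If $U>\lambda$, then moreover $P>2U$ and $W[\ell-1]\ne W[\ell-1+Q_a]$.
\end{enumerate}
\item If $x$ begins with $aaa$ for a special letter $a$, then $L=0$, and fewer than $T_a$ positions of the first $\mu(a)$ belong to $Y$.
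\end{enumerate}
\emph{Right accounts} are the mirror images of left accounts.

A configuration is \emph{balanced} if $P\le P_0$, the word $x$ is not a minimal $k$-power, every occurrence of $aaa$ with $a$ special is a prefix or a suffix of $x$, and there are left and right accounts whose amounts satisfy $0\le J\le L+R$.
\end{definition}

In all four cases, $L<2\lambda$. Case (d) arises only for $k=3$. In that case $Y$ begins with squares of periods $Q_a$ and $T_a$, both inside the cube-free word $\mu(aa)$.

\begin{lemma}\label{le:start}
There is a balanced configuration.
\end{lemma}
\begin{proof}
Take a configuration with $P=P_0$ and $J\le0$, and shorten $Y$ so that $J=0$. If $x$ were a minimal $k$-power, Lemma~\ref{le:traps} would give $x=aaa$ with $|\mu(a)|>3P$. Then $\mu(a)$ would contain a cube, which is impossible.

Suppose that $W$ contains $\rho=Z'ZZ'$ for a special letter $a$. A copy of $\rho$ lies in $Y$ if $|Z|=P$, so Lemma~\ref{le:special} shows that $|Z|\ne P$. By Lemma~\ref{le:fw}, $2|Z|\le|\rho|<P+|Z|$, and in particular $|Z|<P$. The middle copies are $|Z|$-synchronized by Lemma~\ref{le:special}. Reducing with period $|Z|$, and trimming where necessary, gives a configuration with $J'\le0$ and $P'<P_0$. This is a contradiction.

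Thus $Y$ contains no such word $Z'ZZ'$. As $x\ne aaa$, every occurrence of $aaa$ with $a$ special is a prefix or a suffix of $x$, and its outer letter contributes fewer than $T_a$ positions to $Y$. We can use $L=U=t=0$ on both sides.
\end{proof}

\begin{lemma}\label{le:bound}
If a balanced configuration has a left trap of weight $\lambda$, then $L\le\kappa\lambda$.
\end{lemma}
\begin{proof}
This is immediate in case (a) or if $U=0$, and case (b) cannot occur. Otherwise $L\le(1+\kappa)U$, so it is enough to prove $\lambda\ge11U/4$ for $k=3$, and $\lambda\ge3U$ for $k\ge4$.

In case (c), $Y$ begins with $(k-1)$-powers of periods $U<V<\lambda$. For $k=3$, the longest one is cube-free by the definition of the level, and Lemma~\ref{le:three} applies. For $k\ge4$, Lemma~\ref{le:fw} gives $V>2U$ and $\lambda>2V$. In case (d), the root of the trap begins with $aab$, so $\lambda>2|Z|>3T_a$.
\end{proof}

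The next two lemmas shorten a balanced configuration, according to how its level is attained.

\begin{lemma}\label{le:trapstep}
If a configuration is balanced and $W$ has no $k$-power of period $\lambda$, then there is a balanced configuration with a shorter interval.
\end{lemma}
\begin{proof}
There is a trap of weight $A=\lambda$, say on the left. Let $\alpha$ be as in Lemma~\ref{le:traps}, and let $R,B,\beta$ be the parameters of the right account, corresponding to $L,U,t$. By Lemma~\ref{le:bound},
\begin{equation}\label{eq:budget}
J\le\kappa(A+B)+\beta.
\end{equation}
We claim that $|Y|-\alpha\ge kP$. Suppose not, so that $P-J<\alpha$.

If $k\ge4$, then $J>P-\alpha>2A$. But $\beta\le B\le A$, so \eqref{eq:budget} gives $J\le2A$.

If $k=3$, take $\ell=0$ and put $\sigma=P-J+\beta$. Then $0\le\sigma<\alpha+\beta$. The trap gives period $A$ on $[0,2A+\alpha)$. The right account, translated by $-3P$, gives period $B$ on $[\sigma-2B-\beta,\sigma)$. If $B\le A$, we apply Lemma~\ref{le:two}(i). If $B>A$, the right account is in case (d), so $P>2B$ and $B/2<\lambda$. We then apply the mirror image of Lemma~\ref{le:two}(ii), with the two intervals exchanged. In both cases $J-\beta=P-\sigma>\kappa(A+B)$, contrary to~\eqref{eq:budget}.

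We can therefore increase $\ell$ by $\alpha$ and discard the first letter of $x$. The new left end is a cut. By Lemma~\ref{le:traps}(1), the new word is not a minimal $k$-power. In particular, it does not begin with $aaa$ for a special $a$, since that occurrence would also be a suffix. No trap is created and $W$ is unchanged, so the level does not decrease and the right account remains valid. The triple $(L+\alpha,A,\alpha)$ is a left account of type (b).
\end{proof}

\begin{lemma}\label{le:runstep}
If a configuration is balanced and $W$ has a $k$-power of period $\lambda$, then there is a balanced configuration with a shorter interval.
\end{lemma}
\begin{proof}
Put $Q=\lambda$, and extend such a power to a maximal interval $\rho$ of period $Q$. Its root is primitive. Lemma~\ref{le:fw} gives $kQ\le|\rho|<P+Q$, so $P>2Q$.

Call a copy \emph{long} if it shares at least $kQ$ positions with $Y$, and \emph{exceptional} if it is long but not synchronized. By Lemma~\ref{le:cover}, an exceptional copy contains a cube whose cover is $aaa$, with $a$ special and $Q_a=Q$. This occurrence of $aaa$ is a prefix or a suffix of $x$. If it is a suffix, the copy ends after $r-2Q$, by Definition~\ref{def:account}(3). We will use the following consequence.

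\begin{itemize}
\item[($\dagger$)] Suppose that $k=3$ and that $x$ begins with $a^j$, where $j\ge1$ and $|\mu(a)|>Q$. Consider a copy that starts after $\ell$, ends before $r-2Q$, and is not exceptional at the left end. Then it contains the image of a cube of weight $Q$ that lies after $a^j$.
\end{itemize}

Indeed, the copy is synchronized, so Lemma~\ref{le:sync} gives such a cube in its cover. The cube does not use the letter $a$. Its image therefore lies in $Y$, and hence in the copy, by maximality.

\smallskip\noindent\emph{Step 1: exceptional copies.}
Suppose that an exceptional copy $[\rho_0,\rho_1)$ belongs to a prefix $aaa$ and that $\rho_0>\ell$. Let $\alpha<T=T_a$ be the number of positions of $Y$ in the first $Z$. By Lemma~\ref{le:shape},
\[
\rho_0=\ell+\alpha-|s|,\qquad \rho_1<\ell+\alpha+|Z|+|w|.
\]
Lemma~\ref{le:traps} gives $P>|Z|+\alpha$. Since $r\ge\ell+3P$, the next copy ends before $r-2Q$. By ($\dagger$), it contains a cube of period $Q$ starting at or after $\ell+\alpha+2|Z|$. Hence $\ell+\alpha+2|Z|+3Q\le\rho_1+P$, and
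\begin{equation}\label{eq:room}
P-Q>T+2Q.
\end{equation}
We move $\ell$ to $\rho_0$, which increases the deficit by $\tau_L=\alpha-|s|<T$. If there is no such copy, we put $\tau_L=0$. We do the same on the right, defining $\tau_R$. Note that $\tau_L>0$ implies $L=0$, and similarly on the right.

\smallskip\noindent\emph{Step 2: the reduction.}
There is at least one middle copy, and all middle copies are now synchronized. We perform the reduction. When $d_L<Q$, we contract the left copy if it is long and synchronized, and trim it otherwise. We use the same rule on the right. Every contracted copy is long, so by Lemma~\ref{le:sync} each contraction can be taken to replace a $k$-power $v^k$ of weight $Q$ by $v^{k-1}$.

If $\tau_L=\tau_R=0$, then $|Y'|\ge kP'$ by Lemma~\ref{le:red}(4). If, say, $\tau_L>0$, then $L=0$ and $R+\tau_R<2Q$. In this case $J'\le J+\tau_L+\tau_R<T+2Q<P'$ by~\eqref{eq:room}, so again $|Y'|\ge kP'$. We thus obtain a configuration. As $P'<P_0$, we have $J'>0$, and Lemma~\ref{le:red}(3) gives
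\begin{equation}\label{eq:newdef}
J'\le(L+\tau_L-g_L)+(R+\tau_R-g_R).
\end{equation}

The word $x'$ contains a letter whose image has length at most $Q<P'$. By Lemma~\ref{le:traps}(1), it is not a minimal $k$-power. When $v^k$ is replaced by $v^{k-1}$, every factor of length three comes from an occurrence in the old word, and interior occurrences come from interior occurrences. So the restriction on $aaa$ for special $a$ is preserved, and a prefix $aaa$ of $x'$ with $a$ special is the old prefix of $x$.

\smallskip\noindent\emph{Step 3: the level does not decrease.}
An interval of $W'$ either lies in a range of the form~\eqref{eq:agree}, or contains a shortened copy together with one position on each side. In the second case it has no period $A\le Q$. Indeed, the shortened copy has length at least $2Q$, so Lemma~\ref{le:fw} forces $A=Q$, and this contradicts the maximality of $\rho$. Thus every $k$-power of $W'$ of period at most $Q$ is a factor of $W$.

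Similarly, a left trap of $x'$ of weight at most $Q$ cannot extend past the end of the first contracted copy. Otherwise its image would contain $2Q$ positions of that copy and the following position. By Lemma~\ref{le:red}(1), we obtain:

\begin{itemize}
\item[($\ddagger$)] Every left trap of $x'$ of weight at most $Q$ already occurs in $x$, starting at the letter that becomes the first letter of $x'$.
\end{itemize}

The same holds on the right. Hence the new level is at least $Q$.

\smallskip\noindent\emph{Step 4: the new accounts.}
We construct a left account of amount $L'=\max(0,L+\tau_L-g_L)$. With its mirror image and~\eqref{eq:newdef}, this completes the proof. Property~(3) of Definition~\ref{def:account} follows from Step~2, since a surviving first letter contributes no more positions than before. Write $d=d_L$. There are four cases.

\emph{Case 1: $\tau_L>0$.} The left copy is trimmed by $Q$, so $Y'$ begins with $sZ'Z$, and $x'$ begins with $aab$. Here $b\ne a$, since otherwise $x$ would have an interior occurrence of $aaa$. By~\eqref{eq:agree}, applied to the left copy, the $\tau_L$ letters discarded in Step~1 precede $Y'$ in $W'$. Together with $s$ they form a suffix of $Z'$. Thus $W'$ has period $T$ from $\tau_L$ positions before the new left end to $2T$ positions after it.

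Take $U'=T$ and $t'=\min(\tau_L,Q)$. Then $L'=\tau_L<T$. Also $L'\le\kappa T+t'$, because $T<2Q$. We have $P'>2T$ by~\eqref{eq:room}. The required inequality of letters holds because $Y'$ starts where a shortened copy starts. This is an account of type (d).

\emph{Case 2: $\tau_L=0$, $U\le Q$, and the left copy is trimmed.} Here $g_L=d$, and $Y'$ begins with the shortened left copy. If $L'\le\kappa Q$, we take $(L',Q,0)$, of type (a).

Otherwise $t>d$. The old interval of period $U$ then extends to the left of the left copy, so $U<Q$ by maximality. By~\eqref{eq:agree}, applied to the left copy, the triple $(L',U,t-d)$ satisfies property~(1).

We claim that it has type (c), with $V=Q$. Suppose that $x'$ has a left trap of weight $Q$. By ($\ddagger$), it occurs in $x$. If its image lay in $Y$, the left copy would be long and synchronized, and would not have been trimmed. So it was a left trap of $x$. Lemma~\ref{le:bound} then gives $L\le\kappa Q$, contrary to $L'>\kappa Q$.

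\emph{Case 3: $\tau_L=0$, $U\le Q$, and the left copy is not trimmed.} Apply~\eqref{eq:agree} to the first contracted copy. It shows that $W'=W$ on $[\ell,\ell+(k-1)Q)$. The agreement extends to $[\ell-Q,\ell)$ unless $Q\le d<2Q$. In that event $g_L=Q\ge t$, and we replace $t$ by $0$. In all other events we keep $t$. We keep $U$ in any case.

The type of the account is preserved. For (c), this follows from ($\ddagger$). For (d), note that replacing $v^k$ by $v^{k-1}$ does not change a prefix $aab$.

\emph{Case 4: $\tau_L=0$ and $U>Q$.} The account has type (d), with $Q_a\le Q<T_a$. We claim that the left copy ends before $\ell+2Q$. Otherwise $Y$ begins with a square of period $Q$. If $Q>Q_a$, two applications of Lemma~\ref{le:overlap} give $T_a>\frac32Q>\frac94Q_a$, which is false. If $Q=Q_a$, the inequality $W[\ell-1]\ne W[\ell-1+Q_a]$ forces $d=0$. Then $sZ'Z$ begins with a cube, although it is a factor of $\mu(aa)$.

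Hence $d>Q$, and the left copy is left alone. The next copy ends before $\ell+P+2Q<r-2Q$. By ($\dagger$), it contains a cube of period $Q$ starting after $\ell+2U$. Thus $\ell+2U+3Q<\ell+P+2Q$, that is, $P'>2U$. Moreover, \eqref{eq:agree} gives $W'=W$ on $[\ell-1,\ell+2U)$. We treat $t$ as in Case~3, and the account remains of type (d).
\end{proof}

By Lemmas~\ref{le:start}, \ref{le:trapstep}, and~\ref{le:runstep}, there is an infinite sequence of configurations with strictly decreasing $|Y|$. This contradiction shows that every deficit is positive, which is our main theorem.

\begin{theorem}\label{th:sync}
Let $k\ge3$, and let $\mu$ be a non-erasing $k$-power-free morphism. Every interval of a word $\mu(x)$ with period $P$ and length at least $(k+1)P$ is $P$-synchronized.
\end{theorem}

Example~\ref{ex:special} shows that, for $k=3$, the factor $k+1$ cannot be replaced by $k$. We can now answer the two questions from the introduction.

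\begin{theorem}\label{th:nested}
For every $k\ge3$, every $k$-power-free morphism is $(k+1)$-power-free. In particular, every cube-free morphism is $e$-power-free for all integers $e\ge3$.
\end{theorem}
\begin{proof}
The claim is trivial for the morphism that erases every letter. Otherwise, an occurrence of $z^{k+1}$ in $\mu(x)$ is $|z|$-synchronized by Theorem~\ref{th:sync}. By Lemma~\ref{le:sync}, $x$ contains a $(k+1)$-power.
\end{proof}

\begin{theorem}\label{th:primitive}
For every $k\ge3$, every non-erasing $k$-power-free morphism maps primitive words to primitive words.
\end{theorem}
\begin{proof}
Let $\mu(v)=z^j$, with $v\ne\varepsilon$ and $j\ge2$. By Theorem~\ref{th:sync}, the word $\mu(v^{k+1})$ is $|z|$-synchronized. Since $0$ is a cut, Lemma~\ref{le:cuts} shows that $|z|$ is a cut. Thus $z=\mu(u)$ for some word $u$, and $v=u^j$ by injectivity.
\end{proof}

\section{Conclusions and future work}\label{sec:final}\label{sec:end}

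We have shown that the classes of $k$-power-free morphisms form an increasing chain from $k=3$ on, and that their non-erasing members preserve primitivity. Both facts come from one synchronization property, which holds for all alphabets and all image lengths.

It would be interesting to determine the least exponent that forces synchronization, that is, whether $k+1$ in Theorem~\ref{th:sync} can be replaced by a smaller real number. Another direction is to study fractional exponents, where containing a power depends on the lengths of the images as well as on the cuts. Finally, our proof uses the absence of $k$-powers in the images of all $k$-power-free words. One may ask how much of the theorem survives when a morphism is only assumed to be $k$-power-free on a given language.

\appendix

\section{Proofs of Lemmas~\ref{le:three} and~\ref{le:two}}\label{ap:words}

\begin{proof}[Proof of Lemma~\ref{le:three}]
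By Lemma~\ref{le:overlap}, $V>3U/2$ and $A>3V/2$. If $V\ge2U$ or $A\ge2V$, then $A>3U$. Otherwise write $V=U+h$ and $A=V+g$, with $U/2<h<U$ and $V/2<g<V$.

For $0\le j<V$, the letters at $j+V$ and $j+A$ both equal the letter at $j$. Hence $[V,2V+g)$ has period $g$. It begins with the word $[0,V)$, which therefore has both periods $U$ and $g$.

If $g=U$, then $[V,V+3U)$ is a cube. If $g<U$, Lemma~\ref{le:overlap} applied to $[0,2U)$ gives $V<2U-g$, that is, $h+g<U$. This contradicts $h>U/2$ and $g>3U/4$. So $g>U$. Lemma~\ref{le:overlap} applied to $[V,2V+g)$ now gives $V<2g-U$, that is, $g>U+h/2$. Hence $A=U+h+g>2U+3h/2>11U/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:two}]
Put $X=[0,2A+\alpha)$, $X'=[\sigma-2B-\beta,\sigma)$, and $D=P-\sigma$. Under (i), we take $\alpha$ as large as possible; it remains smaller than $A$. Note that $P\ne2A$, since otherwise $W$ has period $A$. Note also that the conclusion follows whenever $D>A$ and $B\le3A/4$.

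We first observe that
\begin{equation}\label{eq:threeB}
\sigma+P>2A+\alpha\quad\Longrightarrow\quad P>3B.
\end{equation}
Indeed, let $B>0$. Under this assumption, $X\cap(X'+P)$ is a possibly empty suffix of $X$. It is shorter than $2A-B$, by Lemma~\ref{le:overlap} if $B<A$, and by the maximality of $\alpha$ if $B=A$. Thus $2A+2B+(\alpha+\beta-\sigma)-P<2A-B$, which gives $P>3B$.

\smallskip\noindent\emph{Case 1: $P=2A+d$ with $d>0$.}
For $0\le j<\alpha$ we have $W[j]=W[j+2A]=W[j-d]$. So $[-d,\alpha)$ has period $d$. If $\alpha\ge2d$, it contains a cube of period $d<A/2$. Hence $d>\alpha/2$.

Suppose that $\sigma>2B+\beta$, so that $X'\subseteq X$ and $B<A$. If $B>0$, Lemma~\ref{le:overlap} gives $B+\beta<A$ and $B<2A/3$. In any case $\beta<A/2$ and $B\le3A/4$. Since $D>2A+\alpha/2-\alpha-\beta>A$, we are done.

Suppose next that $\sigma\le2B+\beta$. Then $\sigma<2A-B$. For $B<A$, this follows from Lemma~\ref{le:overlap}, applied to the prefix $[0,\sigma)$ of $X$. For $B=A$, the inequality $\sigma\ge A$ would make $X\cup X'$ an interval of period $A$ and length more than $4A$, contrary to (i). Since $\alpha>\sigma-B$, we obtain
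\[
D>2A+\frac{\sigma-B}{2}-\sigma=2A-\frac{\sigma+B}{2}>A.
\]
If $\sigma+P\le2A+\alpha$, then $\sigma\le\alpha-d<d$, so $D>2A$, which suffices. Otherwise \eqref{eq:threeB} gives $D>3B-(2A-B)=4B-2A$. Therefore
\[
D>\tfrac67A+\tfrac17(4B-2A)=\tfrac47(A+B).
\]

\smallskip\noindent\emph{Case 2: $P<2A$.}
Here (i) holds. Write $P=2A-d=A+d'$, so that $0<d,d'<A$ and $d+d'=A$.

For $0\le j<A+\alpha$ we have $W[j-d']=W[j+A]=W[j]$. Thus $[-d',A+\alpha)$ has period $d'$. For $0\le j<\alpha+d$ we have $W[j+A-d]=W[j+P]=W[j]=W[j+A]$. Thus $[A-d,A+\alpha+d)$ has period $d$. Neither interval contains a cube of that period, so
\begin{equation}\label{eq:short}
A+\alpha<2d',\qquad \alpha<d.
\end{equation}
In particular, $P>3A/2$ and $\alpha<A/3$. The same argument shows that every interval of $W$ with period $A$ is shorter than $2A+d$.

Suppose that $\sigma\le\alpha+d$, so that $X'+P$ ends within $X$. Then $D\ge2d'-\alpha>A$, and it remains to show that $B\le3A/4$. The intersection $X\cap(X'+P)$ has length at least $\min(P,2B)$. If $B=A$, the union therefore has period $A$. Its length is at least $2A+d+\alpha+\beta-\sigma>2A+d$, which is impossible. If $3A/4<B<A$, the intersection is longer than $3A/2>2A-B$, contrary to Lemma~\ref{le:overlap}.

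Finally, suppose that $\sigma>\alpha+d$. Then $B>0$, and \eqref{eq:threeB} and~\eqref{eq:short} give $B<P/3<d'$. The interval $X'$ meets $[-d',A+\alpha)$ in $\min(2B+\beta,\sigma+d')$ positions. By Lemma~\ref{le:overlap}, this number is smaller than $B+d'$. Hence $B+\beta<d'$ or $\sigma<B$. In the first case,
\[
D>A+d'-\alpha-\beta>\tfrac23A+B>\tfrac47(A+B).
\]
In the second case,
\[
D-\tfrac47B>P-\tfrac{11}{7}B>\tfrac{10}{21}P>\tfrac57A>\tfrac47A.\qedhere
\]
\end{proof}

\end{document}
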